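\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,float}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\e}{\varepsilon}

\title{Normal forms in small overlap monoids in two passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitchell and Tsalakou gave an explicit algorithm that finds the lexicographically least word equivalent to a word $w$ in a $C(4)$ monoid in $O(|w|^2)$ time. Its proof of correctness is long, and it rests on Kambites' solution of the word problem for these monoids.

We give a different algorithm, whose correctness follows in a few paragraphs from the definition of $C(4)$. One pass over $w$ produces a description of its whole equivalence class, and a second pass reads off the least word. The running time is $O(N+\delta|w|)$, where $N$ is the total length of the relation words and $\delta$ is the greatest length of one of them. The same method solves the uniform word problem for $u$ and $v$ in $O(N+\delta\min\{|u|,|v|\})$ time.
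\end{abstract}

\section{Introduction}

This paper gives a short proof that normal forms in small overlap monoids can be computed by an explicit and efficient algorithm. A normal form algorithm selects one word from each equivalence class of a presentation, and so decides the word problem. By the theorems of Markov~\cite{markov} and Post~\cite{post}, there are finite presentations for which no such algorithm exists. General procedures, such as Knuth--Bendix completion~\cite{kb}, therefore need not terminate, and it is natural to look for conditions on a presentation that guarantee a fast solution.

The small overlap conditions of Remmers~\cite{remmers} are of this kind; see also~\cite[Chapter 5]{higgins}. A \textit{piece} is a word occurring in two different places among the relation words, and a presentation satisfies $C(n)$ if no relation word is a product of fewer than $n$ pieces. For example, the non-empty pieces of $\langle a,b,c,d\mid ab^3a=cdc\rangle$ are $a$, $b$, $b^2$ and $c$, and this presentation satisfies $C(4)$. Random presentations satisfy $C(4)$ with probability tending to $1$, both when the number of relations is fixed~\cite{generic} and at small positive density~\cite{bgs}.

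Kambites~\cite{k1,k3} solved the word problem for $C(4)$ monoids in linear time. He deduced in~\cite{k2} that lexicographic normal forms can also be computed in linear time, by means of automata that are too large to build in practice. The main theorem of Mitchell and Tsalakou~\cite{mt} provides an explicit algorithm that avoids these automata and takes $O(|w|^2)$ time on input $w$.

We prove their theorem with a better bound. Let $N$ be the total length of the relation words and let $\delta$ be the greatest length of one of them. For every finite $C(4)$ presentation, with repeated relation words allowed, our algorithm finds the normal form of $w$ in $O(\delta|w|)$ time after $O(N)$ preprocessing (Theorem~\ref{thm-main}). The idea is to compute the entire class of $w$ before choosing a word in it. We replace each relation word that we meet by the \emph{set} of its alternatives, and record how neighbouring sets overlap. The result is called a \textit{template}. Once no further replacement is possible, the template describes the class of $w$ exactly, and the least word can be chosen greedily. The proof uses no earlier result on small overlap monoids.

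Section~\ref{sec-pre} fixes the notation, and Section~\ref{sec-prep} deals with preprocessing. In Section~\ref{sec-earlier} we discuss the earlier algorithms and what we take from them. Section~\ref{sec-template} describes the subroutine that builds a template. The normal form algorithm is stated, proved correct and analysed in Section~\ref{sec-main}, and Section~\ref{sec-uniform} applies it to the uniform word problem.

\section{Prerequisites}\label{sec-pre}

Let $A$ be a finite totally ordered alphabet, let $A^*$ be the set of words over $A$, and let $\e$ be the empty word. Words are ordered \textit{lexicographically}: $u<v$ if $u$ is a proper prefix of $v$, or if $u$ has the smaller letter in the first position where they differ.

Fix a finite presentation $\langle A\mid R\rangle$ with $R\neq\varnothing$. The sides of the relations are the \textit{relation words}. We write $u\equiv v$ if $v$ can be obtained from $u$ by repeatedly replacing an occurrence of one side of a relation by the other side. The \textit{normal form} of $w$ is the least word $v$ with $v\equiv w$; its existence will be part of what we prove. Regard the relations as the edges of a graph on the set of relation words. The connected components of this graph are the \textit{complement classes}. Any two words in a complement class are equivalent.

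A \textit{place} of a word $x$ is a pair of words $(s,p)$ such that $sxp$ is a relation word. We call $x$ a \textit{piece} if it is empty or has at least two places. Every factor of a piece is a piece. Note that a relation word does not become a piece merely by appearing in several relations; this is the convention of~\cite{remmers,k3,mt}.

\begin{de}
The presentation satisfies $C(4)$ if no relation word is a product of three or fewer pieces.
\end{de}

We assume $C(4)$ throughout, except when testing for it. It is used only through the following immediate consequence.
\begin{itemize}
\item[$(*)$] If a prefix $s$ and a suffix $p$ of a relation word $W$ are pieces, then $W=sTp$ for a word $T$ that is not a piece. In particular $T\neq\e$, and $T$ has only one place.
\end{itemize}
Indeed, if $s$ and $p$ overlapped, or if $T$ were a piece, then $W$ would be a product of at most three pieces.

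Running times refer to the RAM model. As in~\cite{mt}, the size of $A$ is treated as a constant in operations on trees; see Remark~\ref{rem-alphabet}.

\section{Preprocessing the presentation}\label{sec-prep}

This section concerns running times only. Following~\cite{mt}, we use the \textit{suffix tree} of a word with an end marker. This is the trie of its suffixes, with non-branching paths compressed. Each factor labels a path from the root, and the leaves below the end of that path correspond to its occurrences. Over a fixed alphabet, the suffix tree of a word of length $n$ can be built in $O(n)$ time and space~\cite{ukkonen}.

\begin{prop}\label{prop-prep}
In $O(N)$ time and space we can test $C(4)$ and, if it holds, find the complement classes and prepare to answer each of the following queries in $O(\delta)$ time.
\begin{itemize}
\item[\rm(Q1)] Given a word $g$, find the longest suffix of $g$ that is a factor of a relation word, and one of its places.
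\item[\rm(Q2)] Given a complement class $C$ and a word $x$, find the longest prefix of $x$ that begins a word in $C$, and the least word in $C$ that it begins. Likewise, find the longest suffix of $x$ that ends a word in $C$.
\end{itemize}
\end{prop}

\begin{proof}
If a relation word is empty, then $C(4)$ fails. Otherwise, identify repeated relation words by inserting them all in a trie, and find the complement classes by a graph search. For (Q2), store the trie of the words in each class and the trie of their reversals. Label each node of the former with the least word passing through it.

For (Q1), build the suffix tree of the reversals of the distinct relation words, joined by a new separating letter. Store at each node one leaf below it, and read $g$ backwards from the root. Every query descends a single tree by at most $\delta$ letters.

Finally, a non-empty word is a piece exactly when at least two leaves of the suffix tree lie below its reversal. So the longest suffix of a word that is a piece can be found in time linear in its length. Since factors of pieces are pieces, a relation word is a product of at most three pieces exactly when three successive removals of such a suffix leave $\e$.
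\end{proof}

\begin{remark}\label{rem-alphabet}
If $|A|$ is not bounded, keep the children of each node in a balanced search tree. Preprocessing then takes $O(N\log|A|)$ time, as in~\cite{mt}, and a query takes $O(\min\{N,\delta\log|A|\})$ time. One can also dispense with trees and answer each query by direct comparison in $O(N\delta)$ time. For a fixed presentation, our algorithm is linear in $|w|$ in either case.
\end{remark}

\section{Earlier normal form algorithms}\label{sec-earlier}

Kambites writes each relation word as $XYZ$, where $X$ and $Z$ are its longest prefix and suffix that are pieces. From a study of \textit{clean overlap prefixes} he derives a six-case recursive test for equivalence~\cite{k1,k3}. In~\cite{k2} this test is converted into a two-tape automaton, and normal forms are obtained from results of Johnson on rational equivalence relations~\cite{johnson1,johnson2}. Mitchell and Tsalakou~\cite{mt} calculate that the transducer in this construction has more than $4\cdot10^{12}$ states for $\langle a,b,c\mid a^2bc=acba\rangle$.

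The algorithm of~\cite{mt} rewrites the input from left to right, calling Kambites' test and a prefix replacement subroutine to decide which rewrites are possible. These calls account for the quadratic running time. The proof of correctness follows the \textit{special middle words} of two equivalent words through the recursive calls of Kambites' test.

We retain several ideas from this work. Fact $(*)$ is Kambites' observation that $Y$ is not a piece, and our overlaps record the phenomenon behind his \textit{$p$-active} words. The classes in a template play the part of the special middle words of~\cite{mt}, where one also finds the rule of choosing the least complement with a prescribed prefix. More distant relatives of templates are Remmers' diagrams, the one-layer diagrams of small cancellation theory, and the charts of~\cite{akpr}. Our order of scanning is the familiar one from linear time versions of Dehn's algorithm and of length-reducing rewriting~\cite{book,da}. The simplification comes from showing directly that the set of words described by a template is closed under the relations. This removes the need for overlap prefixes, for a prior solution of the word problem, and for automata.

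\section{Template algorithm}\label{sec-template}

\begin{de}
A \textit{template} is a sequence
\[
\tau=(g_0,o_0)\,C_1\,(g_1,o_1)\,\cdots\,C_k\,(g_k,o_k),\qquad k\geq0,
\]
of complement classes $C_i$, words $g_i$ called \textit{gaps}, and pieces $o_i$ called \textit{overlaps}. With the convention $C_0=C_{k+1}=\{\e\}$, we require for $0\leq i\leq k$ that:
\begin{itemize}
\item at least one of $g_i$ and $o_i$ is empty; and
\item $o_i$ is a suffix of some word in $C_i$ and a prefix of some word in $C_{i+1}$.
\end{itemize}
In particular $o_0=o_k=\e$.
\end{de}

To read a template, choose a word $W_i\in C_i$ for every $i$, and delete each overlap $o_i$ once, either from the end of $W_i$ or from the start of $W_{i+1}$. Formally, a \textit{reading} of $\tau$ is an expression
\begin{equation}\label{eq-reading}
g_0T_1g_1\cdots T_kg_k,\qquad\text{where } W_i=s_iT_ip_i\in C_i\quad(1\leq i\leq k),
\end{equation}
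in which $s_1=p_k=\e$ and, for $1\leq i<k$, the pair $(p_i,s_{i+1})$ is $(o_i,\e)$ or $(\e,o_i)$. We denote the set of words given by readings by $L(\tau)$.

By $(*)$, the deletions at the two ends of $W_i$ never meet, and \emph{no $T_i$ is a piece}. If a non-empty $o_i$ is both a suffix of $W_i$ and a prefix of $W_{i+1}$, then its two copies are adjacent, and deleting either one gives the same word.

Next we describe how to absorb a relation word that runs through a gap.

\begin{de}
A \textit{split} of the gap $g_i$ consists of a factorisation $g_i=g'mg''$ with $m\neq\e$ and a relation word $smp$ such that:
\begin{itemize}
\item $s$ is a suffix of a word in $C_i$, and $s=\e$ unless $g'=\e$;
\item $p$ is a prefix of a word in $C_{i+1}$, and $p=\e$ unless $g''=\e$.
\end{itemize}
To \textit{apply} the split is to replace $(g_i,o_i)$ by $(g',s)\,C\,(g'',p)$, where $C$ is the class of $smp$. The split is \textit{final} if $g''=\e$. A template is \textit{complete} if none of its gaps has a split.
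\end{de}

\begin{lemma}\label{lem-split}
In a split, $s$ and $p$ are pieces and $m$ is not. Applying a split to $\tau$ gives a template $\tau'$ with $L(\tau)\subseteq L(\tau')$.
\end{lemma}

\begin{proof}
If $s\neq\e$, then it has the place $(\e,mp)$ and also a place at the end of a relation word. These differ because $m\neq\e$. So $s$ is a piece, and similarly so is $p$. Hence $\tau'$ is a template, and $m$ is not a piece by $(*)$. Since $g_i\neq\e$, we have $o_i=\e$. A reading of $\tau$ therefore becomes a reading of $\tau'$, giving the same word, if we choose $smp$ from the new class and delete both $s$ and $p$ from it.
\end{proof}

\begin{algorithm}[H]
\caption{-- \textbf{Template}($w$)}
\textbf{Input:} A word $w\in A^*$.\\
\textbf{Output:} A complete template $\tau$ with $w\in L(\tau)$.
\begin{algorithmic}[1]
\STATE $\tau\gets(\e,\e)$
\FOR{each letter $a$ of $w$, from left to right}
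\STATE $i\gets$ the index of the last gap of $\tau$; \ $g_i\gets g_ia$
\WHILE{$g_i$ has a final split}
\STATE apply it \COMMENT{$i$ is unchanged, so $g_i$ is now $g'$}
\ENDWHILE
\ENDFOR
\RETURN $\tau$
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop-template}
\textbf{Template}$(w)$ applies at most $|w|$ splits and returns a complete template $\tau$ with $w\in L(\tau)$.
\end{prop}

\begin{proof}
Only $|w|$ letters are ever added to the gaps, and each split removes at least one. By Lemma~\ref{lem-split}, the prefix of $w$ read so far always belongs to $L(\tau)$.

The initial template is complete. To see that $\tau$ is complete again at the end of each \textbf{while} loop, we show that whenever line~4 is reached, every split of $\tau$ is a final split of $g_i$. Lines~3 and~5 change neither the other gaps nor the classes adjacent to them, and the gap created in line~5 is empty. So we need only exclude a non-final split of $g_i$. Such a split has $p=\e$, and hence does not involve the class to the right of $g_i$. If it existed after line~3, then dropping $a$ from $g''$ would give a split of the preceding template, which was complete. If it existed after line~5, then restoring the removed letters to $g''$ would give a non-final split of the preceding template, contrary to the induction hypothesis.
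\end{proof}

\section{A linear time normal form algorithm}\label{sec-main}

After stating the algorithm, we show in turn that its output is equivalent to its input, that the output is minimal, and that it is found in linear time.

\subsection{Statement of the algorithm}

The algorithm builds a template and reads it from left to right. From each class it takes the least word that the previous choice allows.

\begin{algorithm}[H]
\caption{-- \textbf{NormalForm}($w$)}
\textbf{Input:} A word $w\in A^*$.\\
\textbf{Output:} The normal form of $w$.
\begin{algorithmic}[1]
\STATE $(g_0,o_0)\,C_1\cdots C_k\,(g_k,o_k)\gets\textbf{Template}(w)$; \ $z\gets g_0$; \ $s\gets\e$
\FOR{$i=1,\ldots,k$}
\STATE $W\gets$ the least word in $C_i$ with prefix $s$
\IF{$o_i$ is a suffix of $W$}
\STATE write $W=sTo_i$; \ $z\gets zTg_i$; \ $s\gets\e$
\ELSE
\STATE write $W=sT$; \ $z\gets zTg_i$; \ $s\gets o_i$
\ENDIF
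\ENDFOR
\RETURN $z$
\end{algorithmic}
\end{algorithm}

In line~3 the word $s$ is $\e$ or $o_{i-1}$, so $W$ exists by the definition of a template. The factorisation in line~5 exists by $(*)$.

Call a reading \textit{standard} if $p_i=o_i$ whenever $o_i$ is a suffix of $W_i$. Every word in $L(\tau)$ has a standard reading, since it does not matter which of two available copies of $o_i$ is deleted. In a standard reading, $W_i$ determines $p_i$ and $s_{i+1}$ by the rule in lines 4--8. The algorithm thus constructs a standard reading of the template, and it would do so for any choice of $W\in C_i$ with prefix $s$ in line~3.

\subsection{Equivalence}

\begin{lemma}\label{lem-equivalent}
For any template $\tau$, all words in $L(\tau)$ are equivalent.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $o=o_1$ and $\tau'=(g_1,\e)\,C_2\cdots C_k\,(g_k,o_k)$. According to where $o$ is deleted, each word of $L(\tau)$ has the form $g_0xy$, where
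\[
\text{(i)}\ \ xo\in C_1\text{ and }y\in L(\tau'),\qquad\text{or}\qquad
\text{(ii)}\ \ x\in C_1\text{ and }oy\in L(\tau').
\]
Fix words $x_0o\in C_1$ and $oy_0\in L(\tau')$. The first exists by the definition of a template. For the second, choose $W_i\in C_i$ with prefix $o_{i-1}$ for each $i\geq2$, delete this prefix when $i\geq3$, and recall that $g_1=\e$ if $o\neq\e$.

The words of $C_1$ are equivalent to one another, and so are those of $L(\tau')$ by induction. In case~(i) we get $xy\equiv xoy_0\equiv x_0oy_0$. In case~(ii) we get $xy\equiv x_0oy\equiv x_0oy_0$. Thus every word of $L(\tau)$ is equivalent to $g_0x_0oy_0$.
\end{proof}

\subsection{Minimality}

\begin{lemma}\label{lem-closed}
If $\tau$ is complete, $v\in L(\tau)$ and $v'\equiv v$, then $v'\in L(\tau)$.
\end{lemma}

\begin{proof}
Take a reading \eqref{eq-reading} of $v$ and an occurrence of a relation word $Q$ in $v$. It suffices to show that replacing this occurrence by any word in the class of $Q$ gives a word in $L(\tau)$.

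Suppose first that the occurrence meets some $T_i$ in a word that is not a piece. That word has only one place, so $Q=W_i$, and the occurrence consists of $T_i$, the $|s_i|$ letters before it and the $|p_i|$ letters after it. If $p_i\neq\e$, then $p_i=o_i$ and $g_i=s_{i+1}=\e$, so $o_i$ and $T_{i+1}$ start at the same position of $v$. Now $o_i$ is a piece and $T_{i+1}$ is not. Hence $o_i$ is a prefix of $T_{i+1}$, and so of $W_{i+1}$, and we may delete it from $W_{i+1}$ instead of from $W_i$. The same argument applies on the left. We may therefore assume that $s_i=p_i=\e$, so that the occurrence is $T_i=W_i$. As nothing is now deleted from $W_i$, replacing it by any word in $C_i$ gives another reading of $\tau$.

Suppose instead that the occurrence meets every $T_j$ in a piece, possibly empty. Then it contains none of $T_1,\ldots,T_k$, so it lies within $T_ig_iT_{i+1}$ for some $0\leq i\leq k$, where we put $T_0=T_{k+1}=\e$. Write $Q=smp$, where $s$, $m$ and $p$ are the parts lying in $T_i$, $g_i$ and $T_{i+1}$. Since $s$ and $p$ are pieces, $m\neq\e$ by $(*)$. Hence $g_i\neq\e$ and $o_i=\e$. It follows that $T_i$, and so $s$, is a suffix of a word in $C_i$, and likewise that $p$ is a prefix of a word in $C_{i+1}$. Moreover, $s$ can be non-empty only if $m$ begins $g_i$, and $p$ only if $m$ ends $g_i$. This is a split of $g_i$, contradicting completeness.
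\end{proof}

Combining Proposition~\ref{prop-template} with Lemmas~\ref{lem-equivalent} and~\ref{lem-closed} gives the following description of equivalence classes.

\begin{cor}\label{cor-class}
If $\tau=\textbf{Template}(w)$, then $L(\tau)=\{v\in A^*:v\equiv w\}$.
\end{cor}

\begin{lemma}\label{lem-least}
The word $z$ returned by \textbf{NormalForm}$(w)$ is the least word in $L(\tau)$, where $\tau=\textbf{Template}(w)$.
\end{lemma}

\begin{proof}
Let $W_i=s_iT_ip_i$ be the words chosen by the algorithm. Let $v\in L(\tau)$ with $v\neq z$, and let $W_i'=s_i'T_i'p_i'$ be the words in a standard reading of $v$. A standard reading is determined by its chosen words, so there is a least $j$ with $W_j\neq W_j'$. Then $s_j=s_j'$, and so $W_j<W_j'$ by line~3. Also, $z$ and $v$ share the prefix $g_0T_1\cdots T_{j-1}g_{j-1}$ and continue with $T_j$ and $T_j'$, respectively.

Neither of $T_j$ and $T_j'$ is a prefix of the other, since it would then occur in two distinct relation words and be a piece. So they differ in some position. The first such position gives both the first difference between $W_j$ and $W_j'$ and the first difference between $z$ and $v$. Hence $z<v$.
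\end{proof}

\subsection{Complexity}

\begin{lemma}\label{lem-find}
With three queries from Proposition~\ref{prop-prep} we can find a final split of a given gap $g_i$, or decide that there is none.
\end{lemma}

\begin{proof}
Consider a final split, with $g_i=g'm$ and relation word $smp$. By Lemma~\ref{lem-split}, $(s,p)$ is the only place of $m$. If $g'\neq\e$, then $s=\e$, so $m$ is never preceded by a letter in a relation word. Whether or not $g'$ is empty, $m$ is therefore the longest suffix of $g_i$ that is a factor of a relation word. Thus (Q1) returns the only candidate for $m$, $s$ and $p$. Two queries (Q2) suffice to check whether it satisfies the definition of a split.
\end{proof}

\begin{thm}\label{thm-main}
Let $\langle A\mid R\rangle$ be a finite presentation satisfying $C(4)$, with $A$ totally ordered. For every $w\in A^*$, \textbf{NormalForm}$(w)$ returns the lexicographically least word equivalent to $w$. After $O(N)$ preprocessing, it takes $O(\delta|w|)$ time and uses $O(N+|w|)$ space in addition to the output. The implied constants do not depend on $R$.
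\end{thm}

\begin{proof}
Correctness is Corollary~\ref{cor-class} together with Lemma~\ref{lem-least}. Store the template as a linked list, with each gap given as an interval of $w$ and each overlap as an interval of a relation word. Appending a letter or applying a split then takes constant time. By Proposition~\ref{prop-template} there are $k\leq|w|$ splits, so the list occupies $O(|w|)$ space and line~4 of \textbf{Template} is reached at most $2|w|$ times. By Lemma~\ref{lem-find}, this costs at most $6|w|$ queries. Each of the $k$ iterations in \textbf{NormalForm} needs one query (Q2) and $O(\delta)$ further steps, apart from copying the gaps, whose total length is at most $|w|$. Altogether there are at most $7|w|$ queries, each taking $O(\delta)$ time.
\end{proof}

The factor $\delta$ cannot be removed. In $\langle a,b,c,d\mid ab^{\delta-2}c=d\rangle$ with $a<d$, the normal form of $d^n$ has length $\delta n$.

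We illustrate the algorithm on a word that is also treated in~\cite{mt}.

\begin{ex}
Consider $\langle a,b,c,d\mid ab^3a=cdc\rangle$ with $a<b<c<d$, and let $w=cdab^3cdc$. The only class is $C=\{ab^3a,cdc\}$. No split is available until the last letter has been read, and then three are applied:
\begin{align*}
(cdab^3cdc,\e)&\longrightarrow(cdab^3,\e)\,C\,(\e,\e)\\
&\longrightarrow(cd,\e)\,C\,(\e,a)\,C\,(\e,\e)\\
&\longrightarrow(\e,\e)\,C\,(\e,c)\,C\,(\e,a)\,C\,(\e,\e).
\end{align*}
The second pass first chooses $ab^3a$. This does not end in $c$, so the next word must begin with $c$, and is $cdc$. This in turn does not end in $a$, so the last word is $ab^3a$. The normal form is $ab^3a\cdot dc\cdot b^3a$. The other readings give the rest of the class, namely $cdcdcb^3a$, $cdab^3ab^3a$ and $w$.
\end{ex}

\section{The uniform word problem}\label{sec-uniform}

It is also shown in~\cite{mt} that the word problem can be solved in $O(N\min\{|u|,|v|\})$ time when the presentation is part of the input. Changing one line of \textbf{NormalForm} gives a sharper bound.

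\begin{thm}
Given a finite presentation and words $u$ and $v$, we can test $C(4)$ and, if it holds, decide whether $u\equiv v$, in total time $O(N+\delta\min\{|u|,|v|\})$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop-prep}, and assume that $|u|\leq|v|$. Run \textbf{NormalForm}$(u)$ with line~3 changed as follows. Let $t$ be what remains of $v$, if anything, after its first $|z|$ letters. Use (Q2) to choose a word $W\in C_i$ having the longest common prefix with $st$. Some word of $C_i$ begins with $s$, so $W$ does too. The output therefore lies in $L(\tau)$, where $\tau=\textbf{Template}(u)$, and is equivalent to $u$.

If $u\equiv v$, then $v$ has a standard reading \eqref{eq-reading} by Corollary~\ref{cor-class}. Suppose that the first $i-1$ choices agree with this reading. Then $s=s_i$, and $st$ begins with $s_iT_i$. This word is not a piece, so $W_i$ is the only relation word that it begins, and the $i$th choice is $W_i$. By induction the output is $v$.

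Hence $u\equiv v$ exactly when the output equals $v$. The output is computed, and compared with $v$, in $O(\delta|u|)$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akpr}
A.~Atkarskaya, A.~Kanel-Belov, E.~Plotkin and E.~Rips.
Group-like small cancellation theory for rings. arXiv:2010.02836, 2020.

\bibitem{bgs}
G.~Blachar, B.~Greenfeld and M.~Shideler.
Random semigroups \`a la Gromov. arXiv:2610.39673, 2026.

\bibitem{book}
R.~V. Book.
Confluent and other types of Thue systems. \emph{J. ACM}, 29:171--182, 1982.

\bibitem{da}
B.~Domanski and M.~Anshel.
The complexity of Dehn's algorithm for word problems in groups. \emph{J. Algorithms}, 6:543--549, 1985.

\bibitem{higgins}
P.~M. Higgins.
\emph{Techniques of Semigroup Theory}. Oxford University Press, 1992.

\bibitem{johnson1}
J.~H. Johnson.
Do rational equivalence relations have regular cross-sections? In \emph{Automata, Languages and Programming}, pages 300--309. Springer, 1985.

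\bibitem{johnson2}
J.~H. Johnson.
Rational equivalence relations. In \emph{Automata, Languages and Programming}, pages 167--176. Springer, 1986.

\bibitem{k1}
M.~Kambites.
Small overlap monoids I: the word problem. \emph{J. Algebra}, 321:2187--2205, 2009.

\bibitem{k2}
M.~Kambites.
Small overlap monoids II: automatic structures and normal forms. \emph{J. Algebra}, 321:2302--2316, 2009.

\bibitem{generic}
M.~Kambites.
Generic complexity of finitely presented monoids and semigroups. \emph{Comput. Complexity}, 20:21--50, 2011.

\bibitem{k3}
M.~Kambites.
A note on the definition of small overlap monoids. \emph{Semigroup Forum}, 83:499--512, 2011.

\bibitem{kb}
D.~E. Knuth and P.~B. Bendix.
Simple word problems in universal algebras. In \emph{Computational Problems in Abstract Algebra}, pages 263--297. Pergamon, 1970.

\bibitem{markov}
A.~A. Markov.
On the impossibility of certain algorithms in the theory of associative systems. \emph{Dokl. Akad. Nauk SSSR}, 55:587--590, 1947.

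\bibitem{mt}
J.~D. Mitchell and M.~Tsalakou.
An explicit algorithm for normal forms in small overlap monoids. arXiv:2105.12125, 2021.

\bibitem{post}
E.~L. Post.
Recursive unsolvability of a problem of Thue. \emph{J. Symbolic Logic}, 12:1--11, 1947.

\bibitem{remmers}
J.~H. Remmers.
\emph{Some Algorithmic Problems for Semigroups: A Geometric Approach}. PhD thesis, University of Michigan, 1971.

\bibitem{ukkonen}
E.~Ukkonen.
On-line construction of suffix trees. \emph{Algorithmica}, 14:249--260, 1995.

\end{thebibliography}

\end{document}
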